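\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Pure $O$-sequences, triangular regions, and unimodality]{Pure $O$-sequences, triangular regions,\\ and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which codimensions and types force a pure $O$-sequence to be unimodal. In three variables the largest such type is shown to be eleven. The proof follows the triangular region of a monomial algebra as the degree varies, and it turns a failure of unimodality into a covering problem for triangles. In an arbitrary number of variables the largest such type is shown to be two. This answers questions of Boij, Migliore, Mir\'o-Roig, Nagel, and Zanello. Altogether, every pair (codimension, type) is decided except for $(4,3)$ and $(5,3)$.
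\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Choose $t$ distinct monomials of degree $e$ which together involve $r$ variables, and let $h_d$ be the number of monomials of degree $d$ that divide at least one of them. Then $h=(h_0,\ldots,h_e)$ is a \emph{pure $O$-sequence} of \emph{codimension} $r$ and \emph{type} $t$. Equivalently, $h$ is the Hilbert function of a level Artinian monomial algebra. It is \emph{unimodal} if it never increases after a strict decrease.

Stanley~\cite{St} introduced these sequences and observed that they need not be unimodal. On the other hand, the weak Lefschetz property forces unimodality, and this settles type one as well as type two in three variables~\cite{BMMNZ}. Boyle~\cite{Bo1,Bo2} added type three in three variables and type two in four variables. The question of how large the type can be while still forcing unimodality was raised in~\cite{BMMNZ} and~\cite{MNZ}. We recall it, together with the known results, in Section~\ref{sec:question}.

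Our approach starts from the work of Cook and Nagel~\cite{CN1}. They found that determinants governing the weak Lefschetz property of certain monomial algebras count lozenge tilings of hexagons. They also showed, by a direct study of first differences, that unimodality can persist when the weak Lefschetz property is lost. Their observation grew into a dictionary between monomial algebras in three variables and regions in the triangular lattice (see~\cite{CN2}). In this dictionary $h_d-h_{d-1}$ is the excess of upward over downward unit triangles, which is the first obstruction to a tiling by lozenges. The region of a level algebra of type $t$ is a union of $t$ hexagons, possibly degenerate. Here we let the degree vary continuously and ask how the excess can pass from negative to positive values.

In Section~\ref{sec:examples} we construct non-unimodal pure $O$-sequences of every type $t\geq 12$ if $r=3$, of every type $t \geq 4$ if $r\geq 4$, and of every type $t\geq 3$ if $r\geq 6$. In Section~\ref{sec:cover} we prove that certain frames cannot be covered by ten triangles. In Section~\ref{sec:three} we show that a non-unimodal sequence of codimension three and type at most eleven would produce such a covering. Hence \emph{the least type of a non-unimodal pure $O$-sequence in three variables is twelve}. It was previously known to lie between four and fourteen.

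Finally, in Section~\ref{sec:two} we prove that \emph{every pure $O$-sequence of type two is unimodal}, in any codimension. In fact it is peaked strictly unimodal in the sense of~\cite{CN1}: it is strictly increasing, then possibly constant, and then strictly decreasing. The argument rests on the sign of a $2\times 2$ determinant of first differences. Theorem~\ref{t:all} collects the results. They leave open only type three in four and in five variables.

\section{A question} \label{sec:question}

The set of all divisors of some given monomials is the \emph{order ideal} that they generate. The first part of the following question is Question~9.1(a) of~\cite{BMMNZ}. The other two parts open the list of problems in Section~5 of~\cite{MNZ}.

\begin{question} \label{q:main}
What is the largest type that forces a pure $O$-sequence to be unimodal
\begin{enumerate}
\item[(i)] in codimension three;
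\item[(ii)] independently of the codimension;
\item[(iii)] in a fixed codimension $r$?
\end{enumerate}
\end{question}

Both sources ask in particular whether all pure $O$-sequences of type two are unimodal.

\begin{remark} \label{r:known}
Unimodality holds if $r\leq 2$ or $t=1$. It also holds if $(r,t)$ is $(3,2)$ by~\cite[Corollary~6.8]{BMMNZ}, $(3,3)$ by~\cite{Bo1}, or $(4,2)$ by~\cite{Bo2}. According to~\cite[Section~3]{Za}, no other pair was known to force unimodality, and we are not aware of a later addition to this list. In codimension three, non-unimodal examples were found in type $37$ in~\cite{BZ} and then in type $14$ in~\cite[Example~3.10]{BMMNZ}.
\end{remark}

The first half of a pure $O$-sequence is controlled by the following result, which we need only in Section~\ref{sec:two}.

\begin{theorem}[\cite{Ha}, Theorem~6.2] \label{t:hausel}
Let $A$ be a level Artinian monomial algebra of socle degree $e$ over a field of characteristic zero, and let $\ell$ be a general linear form. Then $\times\ell:[A]_k\to[A]_{k+1}$ is injective for $0\leq k<e/2$.
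\end{theorem}

\section{Some non-unimodal families} \label{sec:examples}

In each example we adjoin one monomial to an order ideal that grows linearly in a long range of degrees. This device goes back to~\cite{BZ} and~\cite{BMMNZ}. The point here is to obtain the linear growth from few generators.

\begin{proposition} \label{p:twelve}
For every $t\geq 12$ there is a non-unimodal pure $O$-sequence of codimension three and type $t$.
\end{proposition}
\begin{proof}
Let $X$ be generated by the following twelve monomials of degree $132$: the five monomials
\[
x^{18}y^{82}z^{32},\quad x^{37}y^{63}z^{32},\quad x^{27}y^{86}z^{19},\quad x^{15}y^{102}z^{15},\quad x^{48}y^{74}z^{10},
\]
their images under the exchange of $x$ and $y$, and
\[
x^{53}y^{53}z^{26},\qquad x^{33}y^{33}z^{66}.
\]
We claim that $X$ contains every $x^iy^jz^k$ with $k\leq 32$ and $i+j+k\leq 102$. We may assume that $i+j+k=102$ and $i\leq j$. A generator $x^Ay^Bz^C$ with $C\geq k$ accounts for all $i\in[102-k-B,A]$. This interval grows with $k$, so it is enough to check the smallest $k$ in each row of the following table.
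\[
\begin{array}{c|c|l}
k & \text{largest } i & \text{values of $i$ accounted for}\\ \hline
27,\ldots,32 & 37 & [0,18],\ [12,37]\\
20,\ldots,26 & 41 & [0,18],\ [19,37],\ [29,53]\\
16,\ldots,19 & 43 & [0,27],\ [23,37],\ [33,53]\\
11,\ldots,15 & 45 & [0,15],\ [5,27],\ [28,37],\ [38,53]\\
0,\ldots,10 & 51 & [0,15],\ [16,27],\ [28,48],\ [49,53]
\end{array}
\]
This proves the claim.

Now let $n\geq1$, and replace every exponent $A$ of a generator by $n(A+1)-1$. The new generators have degree $135n-3$. Their order ideal consists of those $x^iy^jz^k$ for which $x^{\lfloor i/n\rfloor}y^{\lfloor j/n\rfloor}z^{\lfloor k/n\rfloor}\in X$. Thus, in degrees less than $103n$, it consists of all monomials with $k<33n$, together with $z^{33n}$ times the divisors of $(xyz)^{34n-1}$. In degree $d\geq 101n-2$ there are $\binom{135n-1-d}{2}$ monomials of the second kind. Hence
\[
h_d-h_{d-1}=33n-(135n-1-d)=d+1-102n \qquad (101n-1\leq d\leq 103n-1).
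\]
This is negative at the start of the range and positive at its end.

Adjoining further generators with $k<33n$ does not change $h_d$ for $d<103n$. Since $n$ is arbitrary, every type $t\geq12$ occurs.
\end{proof}

For the twelve monomials above, $(h_{99},\ldots,h_{102})=(3367,3366,3366,3367)$.

\begin{proposition} \label{p:higher}
Suppose $r\geq4$ and $t\geq4$, or $r\geq6$ and $t\geq3$. Then there is a non-unimodal pure $O$-sequence of codimension $r$ and type $t$.
\end{proposition}
\begin{proof}
Put $(n,\rho,\theta)=(3,3,\frac78)$ in the first case and $(n,\rho,\theta)=(2,5,\frac8{15})$ in the second. We use the variables $x,y,z_1,\ldots,z_{r-2}$. For a large integer $k$, the monomial $m=(z_1\cdots z_{r-2})^{k-1}$ has degree $\si=(r-2)(k-1)$ and has $\mu=k^{r-2}$ divisors. As $\rho$ and $n+1$ are coprime, there are positive integers $\al$ and $a$ with
\[
\al=(\mu/\theta)^{1/(\rho-2)}+O(1), \qquad e:=\rho(\al-1)=(n+1)a+\si .
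\]
Since $r>\rho$, we have $\si=o(\al)$ as $k\to\infty$. Consider the generators
\[
x^{ia}y^{(n+1-i)a}m\quad (1\leq i\leq n) \qquad\text{and}\qquad M=(xz_1\cdots z_{\rho-1})^{\al-1}.
\]

Let $Y$ be the set of all monomials $x^iy^jm'$ with $m'\mid m$. The divisors of the first $n$ generators lie in $Y$, and they include every element of $Y$ of degree at most $na$. A divisor of $M$ that lies in $Y$ has degree less than $\al+\si$. Using the symmetry of the Hilbert function of the divisors of $M$, we obtain
\[
h_d-h_{d-1}=\mu-g(e-d+1)\qquad(\al+\si<d\leq na),
\]
where $g(j)$ is the coefficient of $q^j$ in $(1-q^\al)^\rho/(1-q)^{\rho-1}$.

If $\rho=3$ and $j/\al\to s\in[0,1]$, then $g(j)/\al\to s$. The degree $d=na$ corresponds to $s=\frac34<\theta$, while $s=1>\theta$ corresponds to a smaller degree in the stated range.

If $\rho=5$ and $j/\al\to s\in[1,2]$, then $g(j)/\al^3\to\frac16(s^3-5(s-1)^3)$. The degree $d=na$ corresponds to $s=\frac53$, where the limit is $\frac{85}{162}<\theta$. At $s=\frac95$, which corresponds to a smaller degree in the range, the limit is $\frac{409}{750}>\theta$.

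As $\mu/\al^{\rho-2}\to\theta$, in both cases $h$ increases after a decrease once $k$ is large. Its type is $n+1$. Adjoining further generators from $Y$ does not change $h_d$ for $d\leq na$, so all larger types occur as well.
\end{proof}

\begin{remark}
A positive log-concave sequence is unimodal. Thus these two propositions also confirm the expectation in~\cite{Za} that, for each $r\geq3$, log-concavity fails for pure $O$-sequences of every sufficiently large type.
\end{remark}

\section{Two covering problems} \label{sec:cover}

We bound from below the number of triangles needed to cover first a strip and then a frame made of up to three strips. All parameters in this section are real numbers.

\begin{notation} \label{n:plane}
We work in the plane $x+y+z=D$, and we call $z$ the \emph{height} of a point. Let $\Delta_D$ be the triangle $x,y,z\geq0$. Lengths and areas are normalised so that $\Delta_D$ has side $D$ and area $D^2$. The set
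\[
\nabla(a,b,c)=\{x\leq a,\ y\leq b,\ z\leq c\}
\]
is a downward triangle of side $a+b+c-D$. We call it a \emph{unit triangle} if its side is one. We write $s_+=\max\{s,0\}$ and $\langle s\rangle=\min\{s_+,1\}$.
\end{notation}

Let $0<w\leq1\leq D$, and suppose that unit triangles $\nabla(a_j,b_j,c_j)$, $1\leq j\leq N$, cover the \emph{strip} $\Delta_D\cap\{z<w\}$. Discard those that miss the strip, and order the others so that $c_1\geq c_2\geq\cdots$. Then $0\leq c_j<1+w$. Call $j$ \emph{low} if $c_j<w$, and \emph{high} otherwise. The bottom vertex of the $j$-th triangle has height $\eta_j=c_j-1$. Put
\[
Q_j=\{x\leq a_j,\ y\leq b_j\},\qquad G_j=\{x>0,\ y>0\}\setminus(Q_1\cup\cdots\cup Q_{j-1}).
\]
For $0\leq s<w$, let $L_j(s)$ be the length of $G_j\cap Q_j\cap\{z=s\}$. Then
\begin{equation} \label{e:total}
\sum_j L_j(s)=D-s \qquad\text{and}\qquad L_j(s)\leq(1-c_j+s)_+ .
\end{equation}

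Cutting a covering by triangles into staircase pieces is a known tool for estimating covering densities (see~\cite{Ja,SX}). We need the following refinement along horizontal lines. Informally, a low triangle can only make a large contribution by swallowing bottom vertices of earlier triangles, and each vertex is swallowed at most once.

\begin{lemma} \label{l:stair}
For each low $j$ there are sets $J_j(s)\subset\{1,\ldots,j-1\}$, $0\leq s<w$, such that $J_j(s)\subset J_j(0)$, the sets $J_j(0)$ are pairwise disjoint, and
\begin{align}
L_j(s)&\leq 1-c_j+s-\sum_{i\in J_j(s)}(s-\eta_i)_+, \label{e:A}\\
L_j(s)&\leq (c_j-s)_+ +\sum_{i\in J_j(s)}\bigl(c_j-\max\{s,\eta_i\}\bigr). \label{e:B}
\end{align}
\end{lemma}
\begin{proof}
Use $(x,y)$ as coordinates. The set $G_j$ is a union of open quadrants $\{x>\al_l,\ y>\be_l\}$ with $0=\al_0<\cdots<\al_n$ and $\be_0>\cdots>\be_n=0$. The points $P_l=(\al_l,\be_{l-1})$, $1\leq l\leq n$, are the maximal ones among the points $(a_i,b_i)$ with $i<j$ and $a_i,b_i>0$. Let $i(l)$ be the least index with $P_l=(a_{i(l)},b_{i(l)})$. Then $P_l$ has height $\eta_{i(l)}$.

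The corner of the $l$-th quadrant has height $\zeta_l=D-\al_l-\be_l$. We have $\zeta_l\leq c_j$. Otherwise this quadrant would contain a point of the strip of height greater than $c_j$, and none of the triangles would cover it.

Let $l_1<\cdots<l_k$ be the indices $l$ with $\al_l<a_j$, $\be_l<b_j$, and $\zeta_l>s$. Set $J_j(s)=\{i(l_2),\ldots,i(l_k)\}$, which is empty if $k\leq1$. Clearly $J_j(s)\subset J_j(0)$. The points $P_{l_2},\ldots,P_{l_k}$ lie in the interior of $Q_j$, so they are not maximal at any later stage. This gives the disjointness.

For $l\in\{l_2,\ldots,l_k\}$, the segment $\{z=s,\ x\leq\al_l,\ y\leq\be_{l-1}\}$ has length $(s-\eta_{i(l)})_+$ and lies in $Q_j\setminus G_j$. A point common to the segments for $l<l'$ would satisfy $x\leq\al_l$ and $y\leq\be_l$, and so it would have height at least $\zeta_l>s$. Hence the segments are disjoint. Since $Q_j\cap\{z=s\}$ has length $1-c_j+s$, we get~\eqref{e:A}.

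Assign each point of $G_j\cap Q_j\cap\{z=s\}$ to the first quadrant that contains it. The index $l$ of this quadrant is one of $l_1,\ldots,l_k$. The points assigned to $l_1$ have total length at most $\zeta_{l_1}-s$. For $l\neq l_1$, the points assigned to $l$ satisfy $\be_l<y\leq\min\{\be_{l-1},D-s-\al_l\}$, so they have total length at most $\zeta_l-\max\{s,\eta_{i(l)}\}$. As $\zeta_l\leq c_j$, we get~\eqref{e:B}.
\end{proof}

\begin{proposition} \label{p:strip}
Let $D\geq1$, and let $N$ unit triangles $\nabla(a_j,b_j,c_j)$ cover $\Delta_D\cap\{z<w\}$. Put $\om_j=\langle1+w-c_j\rangle$ and $W=\sum_j\om_j$.
\begin{enumerate}
\item[(i)] If $0<w\leq\frac12$, then $W\geq D/(1-w)$.
\item[(ii)] If $\frac12\leq w\leq\frac56$, then $W\geq1+(4D-2)/(3-2w)$.
\item[(iii)] If $w=1$, then $N\geq(18D-4)/5$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may discard the triangles that miss the strip. In each case we choose a linear combination $\Lambda_j$ of the numbers $L_j(s)$, a constant $\ga$, and numbers $\psi_j\geq0$ such that
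\begin{equation} \label{e:budget}
\Lambda_j+\psi_j\leq
\begin{cases}
\ga\,\om_j & \text{if $j$ is high,}\\
\ga+\sum_{i\in J_j(0)}\psi_i & \text{if $j$ is low.}
\end{cases}
\end{equation}
Low indices have $\om_j=1$, and the sets $J_j(0)$ are disjoint. Summing therefore gives $\sum_j\Lambda_j\leq\ga W$, and the left-hand side is computed by~\eqref{e:total}.

When checking~\eqref{e:budget} we drop the index $j$. In parts (i) and (ii) we use~\eqref{e:A} and~\eqref{e:B} with $\eta_i$ replaced by $w-\om_i$. This is allowed, because the two numbers agree if $i$ is high, and $\eta_i<w-\om_i\leq0$ if $i$ is low.

(i) Take $\Lambda=L(0)$, $\ga=1-w$, and $\psi=\ga\om-(\om-w)_+$. As a function of $\om$, the number $\psi$ is concave and vanishes at $0$ and $1$, so $\psi\geq0$. For high indices, \eqref{e:budget} follows from~\eqref{e:total}. For a low index, add $1-w$ times~\eqref{e:A} to $w$ times~\eqref{e:B}. Using $c<w\leq\frac12$, we get
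\begin{align*}
L(0)&\leq(1-w)(1-c)+wc+\sum_{i\in J(0)}\bigl(w(c-(w-\om_i)_+)-(1-w)(\om_i-w)_+\bigr)\\
&\leq 1-w+\sum_{i\in J(0)}\bigl(w\om_i-(\om_i-w)_+\bigr)\ \leq\ \ga+\sum_{i\in J(0)}\psi_i .
\end{align*}
Hence $D\leq(1-w)W$.

(ii) Put $\si=w-\frac12$. Take $\Lambda=L(0)+L(\si)$, $\ga=1-\si\geq\frac23$, and
\[
\psi=\ga\om-(\om-\tfrac12)_+-(\om-w)_+ .
\]
Again $\psi$ is concave and vanishes at $0$ and $1$, and \eqref{e:total} settles the high indices. For a low index there are two cases.

Assume $c\geq\si$. By~\eqref{e:A},
\[
L(0)\leq1-c-\sum_{i\in J(\si)}(\om_i-w)_+ .
\]
So it is enough to show that
\begin{equation} \label{e:sigma}
L(\si)\leq c-\si+\sum_{i\in J(\si)}\bigl(\tfrac23\om_i-(\om_i-\tfrac12)_+\bigr).
\end{equation}
If $J(\si)$ is empty, this is~\eqref{e:B}. Otherwise put $\de=w-c>0$, so that $c-\si=\frac12-\de$. Then~\eqref{e:A} and~\eqref{e:B} read
\[
L(\si)\leq\tfrac12+\de-\sum_{i\in J(\si)}(\om_i-\tfrac12)_+,\qquad
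L(\si)\leq\tfrac12-\de+\sum_{i\in J(\si)}\bigl(\min\{\om_i,\tfrac12\}-\de\bigr).
\]
One third of the first inequality plus two thirds of the second gives~\eqref{e:sigma}.

Assume $c<\si$. Then $L(\si)=0$ by~\eqref{e:B}. Moreover, $c-(w-\om_i)_+\leq\om_i-\frac12-(\om_i-w)_+$. Thus two thirds of~\eqref{e:A} plus one third of~\eqref{e:B} gives
\[
L(0)\leq\tfrac23+\sum_{i\in J(0)}\bigl(\tfrac13(\om_i-\tfrac12)-(\om_i-w)_+\bigr).
\]
Since $\frac13(\om-\frac12)\leq\frac23\om-(\om-\frac12)_+$ for $0\leq\om\leq1$, we obtain~\eqref{e:budget}.

Hence $2D-\si\leq(1-\si)W$, which is the assertion.

(iii) If $c_j>1$, replace the $j$-th triangle by $\nabla(a_j+c_j-1,b_j,1)$. The strip remains covered, so we may assume that $c_j\leq1$ and $\om_j=1$ for all $j$. Write $L',L'',L'''$ for $L(0),L(\frac13),L(\frac12)$, and take
\[
\Lambda=9L'+3L''+6L''',\qquad\ga=5,\qquad\psi=(6c-5)_+ .
\]
A high index has $c=1$, so $\Lambda\leq4$ and $\psi=1$.

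Consider a low index, and put $n=|J(0)|$. Since all $\eta_i\leq0$, Lemma~\ref{l:stair} yields
\[
L(s)\leq(n+1)(c-s)_+,\qquad L(s)\leq1-c+s,\qquad L(s)\leq\max\{c-s,\,1-c\}.
\]
For the last bound use~\eqref{e:B} if $J(s)$ is empty, and~\eqref{e:A} otherwise. The middle bound gives $3L''\leq(3c-1)-(6c-5)$. Therefore
\begin{equation} \label{e:middle}
3L''+\psi\leq3c-1\qquad\text{whenever } L''\leq c-\tfrac13 .
\end{equation}

Assume $n=0$. If $c\leq\frac12$, then $\Lambda+\psi\leq9c+3(c-\frac13)_+\leq5$. If $c\geq\frac12$, then~\eqref{e:middle} gives $\Lambda+\psi\leq9(1-c)+(3c-1)+(6c-3)=5$.

Assume $n\geq1$. By~\eqref{e:A},
\[
\sum_{i\in J(0)}\psi_i\geq n+6\sum_{i\in J(0)}\eta_i\geq n+6(L'-1+c).
\]
So it suffices to show that $B:=3L'+3L''+6L'''+\psi$ is at most $6c+n-1$. There are four cases.
\begin{enumerate}
\item If $c\leq\frac13$, then $B\leq3(n+1)c=6c+3c(n-1)$.
\item If $\frac13\leq c\leq\frac12$, then
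\[ B\leq3(1-c)+(n+1)(3c-1)=3c+1+(3c-1)(n-1). \]
\item If $\frac12\leq c\leq\frac23$, then $L',L''\leq1-c$, and so
\[ B\leq6(1-c)+(n+1)(6c-3)=6c+(6c-3)(n-1). \]
\item If $c\geq\frac23$, then $L'',L'''\leq c-\frac13$, and~\eqref{e:middle} gives
\[ B\leq3(1-c)+(3c-1)+(6c-2)=6c. \]
\end{enumerate}
In each case $B\leq6c+n-1$. This proves~\eqref{e:budget}, and hence $18D-4\leq5N$.
\end{proof}

The weights $\om_j$ discount the triangles that reach above a strip. This lets us combine strips that meet at a corner.

\begin{theorem} \label{t:frame}
Let $D>3$, and let $u,v,w\geq0$ with $u+v+w\geq1$. Then at least eleven unit triangles are needed to cover the \emph{frame}
\[
\Delta_D\cap\bigl(\{x<u\}\cup\{y<v\}\cup\{z<w\}\bigr).
\]
\end{theorem}
\begin{proof}
Shrinking the frame and permuting the coordinates, we may assume that $u+v+w=1$ and $u\leq v\leq w$. Let $N$ unit triangles $\nabla(a_j,b_j,c_j)$ cover it. We show that $N>10$. If $w=1$, this is Proposition~\ref{p:strip}(iii). So let $w<1$, and hence $v>0$.

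Let $n(s)$ be the number of indices $j$ with $c_j>s$. With $W$ as in Proposition~\ref{p:strip},
\begin{equation} \label{e:split}
N=W+W',\qquad\text{where } W'=\sum_j\langle c_j-w\rangle=\int_w^{w+1}n(s)\,ds .
\end{equation}
Fix $s\in[w,w+1]$. The triangle $\Delta_D\cap\{z\geq s\}$ has side $D'=D-s>3-s>1$. Being closed, the $n(s)$ triangles with $c_j>s$ cover its strips $\{y<v\}$ and $\{x<u\}$. Proposition~\ref{p:strip}(i) gives
\begin{equation} \label{e:onearm}
n(s)>\frac{3-s}{1-v}.
\end{equation}

If $u>0$, we can say more. A unit triangle covers length at most one of the side $x=0$. So, for each $y\geq 0$, at least $\lceil D'-y\rceil$ of these $n(s)$ triangles have $b_j>y$. Let $0<v'\leq v$. Apply~\eqref{e:split} and Proposition~\ref{p:strip}(i) to the strip $\{y<v'\}$, and use $\int_{v'}^{v'+1}\lceil D'-y\rceil\,dy=D'-v'$. This gives
\begin{equation} \label{e:twoarms}
n(s)\geq\Bigl(1+\frac1{1-v'}\Bigr)(3-s)-v' .
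\end{equation}

\emph{Case 1: $w\geq\frac12$.} If $u=0$, then $1-v=w$, and \eqref{e:onearm} shows that $n(s)\geq i$ for $s\leq3-(i-1)w$. Hence $W'\geq\sum_{i\geq1}\langle3-iw\rangle$. If $u>0$, then letting $v'\to0$ in~\eqref{e:twoarms} gives $n(s)\geq\lceil6-2s\rceil$, and hence $W'\geq\frac{11}2-2w$. Either way,
\[
W'\geq
\begin{cases}
6-4w & \text{if } \frac12\leq w\leq\frac23,\\
5-3w & \text{if } \frac23\leq w\leq\frac56,\\
2 & \text{if } \frac56\leq w<1.
\end{cases}
\]
In the first two ranges, Proposition~\ref{p:strip}(ii) gives $W>1+10/(3-2w)$. Thus $N-10$ exceeds
\[
\frac{(2w-1)(4w-1)}{3-2w}\geq0 \qquad\text{and}\qquad \frac{(3w-2)(2w+1)}{3-2w}\geq0,
\]
respectively. In the third range, apply Proposition~\ref{p:strip}(ii) to the strip of width $\frac56$. The weights do not decrease as the width grows, so $W>\frac{17}2$ and $N>10$.

\emph{Case 2: $\frac13\leq w<\frac12$.} Here $u>0$, and we may take $v'=\frac12(1-w)$ in~\eqref{e:twoarms}. Put $\la=1+2/(1+w)$, so that $\frac73\leq\la\leq\frac52$ and $n(s)\geq\lceil\la(3-s)-v'\rceil$. The average of $\lceil\xi\rceil-\xi$ over any interval of length $\la$ is at least
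\[
\frac{1+\frac12(\la-2)^2}{\la}\geq\frac{19}{45}.
\]
Together with Proposition~\ref{p:strip}(i), this gives
\[
N>\frac3{1-w}+\la\Bigl(\frac52-w\Bigr)-v'+\frac{19}{45}=\frac3{1-w}+\frac7{1+w}-\frac w2+\frac{19}{45}.
\]
The derivative of the right-hand side is at least $\frac{27}4-\frac{63}{16}-\frac12>0$, and its value at $w=\frac13$ is $\frac{1801}{180}>10$.
\end{proof}

\section{Type at most eleven is unimodal in three variables} \label{sec:three}

Let $X$ be the order ideal generated by $t$ monomials $x^{a_i-1}y^{b_i-1}z^{c_i-1}$ of degree $e$, and let $h$ be its pure $O$-sequence. Let $I$ be the ideal spanned by the monomials outside $X$. We use a continuous version of the triangular regions and punctures of~\cite{CN2}.

\begin{notation} \label{n:region}
Identify the monomial $x^iy^jz^k$ with the cube $[i,i+1]\times[j,j+1]\times[k,k+1]$. For $0<D<e+3$, let $T_D$ be the part of $\Delta_D$ that lies in the cubes of $X$. Thus
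\[
T_D=\Delta_D\cap(\nabla_1\cup\cdots\cup\nabla_t),\qquad \nabla_i=\nabla(a_i,b_i,c_i).
\]
Since the generators have the same degree, all $\nabla_i$ have the same side $S=e+3-D$.

A minimal generator $x^\al y^\be z^\ga$ of $I$ of degree less than $D$ defines a \emph{puncture}, namely the upward triangle $\{x\geq\al,\ y\geq\be,\ z\geq\ga\}$ in $\Delta_D$. Let $U_D$ be the union of the punctures.
\end{notation}

If $D=d+1$ is an integer, then $T_D$ consists of $h_d$ upward and $h_{d-1}$ downward triangles of side one. Two of them form a lozenge exactly when one monomial divides the other. To interpolate between these regions, put
\[
\chi(D)=\tfrac12\,\tfrac{d}{dD}\area(T_D).
\]
A monomial of degree $k$ contributes $\kappa(D-k)$ to $\chi(D)$. Here $\kappa(s)$ equals $s$ on $[0,1]$, $3-2s$ on $[1,2]$, $s-3$ on $[2,3]$, and zero elsewhere. Hence $\chi$ is continuous, it is linear between consecutive integers, and
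\begin{equation} \label{e:chi}
\chi(d+1)=h_d-h_{d-1}.
\end{equation}

From now on $D$ is not an integer. Then $\Delta_D\setminus U_D$ is the part of $\Delta_D$ covered by the interiors of the $\nabla_i$. By a \emph{hole} of a connected component $V$ of $U_D$ we mean a bounded component of the complement of $V$ in the plane.

\begin{lemma} \label{l:euler}
If $U_D$ has $m$ components, and these have $k$ holes in total, then $\chi'(D)=1-m+k$.
\end{lemma}
\begin{proof}
We have $\area(T_D)=D^2-\area(U_D)$. A non-empty intersection of punctures is an upward triangle of side $D-n>0$ for some integer $n$. Half the second derivative of its area is one, and so is its Euler characteristic. By inclusion and exclusion, half the second derivative of $\area(U_D)$ is the Euler characteristic of $U_D$, which is $m-k$.
\end{proof}

The lines on which $x$, $y$, or $z$ is an integer cut the plane into \emph{cells}, the sections of the unit cubes. For a finite union $P$ of cells, consider its boundary edges parallel to $z=0$. Call such an edge \emph{positive} if $P$ lies on the side of larger $z$, and \emph{negative} otherwise. The \emph{excess} $q(P)$ is the total length of the positive edges minus that of the negative ones.

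The excess is additive over cells. With $\theta=D-\lfloor D\rfloor$, a cell is an upward triangle of side $\theta$, a hexagon with alternating sides $1-\theta$ and $\theta$, or a downward triangle of side $1-\theta$. Its excess is $\kappa(\theta)$, $\kappa(1+\theta)$, or $\kappa(2+\theta)$, respectively. Hence we get the same number if we use $x$ or $y$ in place of $z$, and
\begin{equation} \label{e:excess}
\chi(D)=q(T_D)=D-q(U_D).
\end{equation}

\begin{lemma} \label{l:hull}
Let $V$ be a component of $U_D$ with $k$ holes. Let $\Gamma$ be the smallest upward triangle containing $V$, and let $H$ be its side. Then $q(V)\geq H+kS$. If $k\geq1$, then $\Gamma$ contains one of the triangles $\nabla_i$, and $H\geq2S$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $\Gamma\setminus V$. Its closure $\bar C$ is a union of cells, and $q(V)=H-\sum_C q(\bar C)$.

A positive edge of $\bar C$, in any of the three directions, lies on the side of $\Gamma$ parallel to it. Indeed, otherwise the cell across the edge belongs to $V$. Its monomial divides the monomial of the adjacent cell of $\bar C$, and so that cell lies in the same puncture, which is absurd.

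Next, $C$ misses some side of $\Gamma$. Otherwise $C$ would contain three arcs joining an interior point to the three sides, and they would cut $\Gamma$ into three parts, each missing a side. But $V$ is connected and meets all three sides. Computing the excess in the direction of a side missed by $C$, we conclude that $q(\bar C)\leq0$.

Now let $C$ be a hole of $V$. It is a component of $\Gamma\setminus V$ that meets no side of $\Gamma$, so $\bar C$ has no positive edges at all. Points of $C$ close to its boundary are not in $U_D$, and hence they lie in the interior of some $\nabla_i$. This interior is connected and misses $V$, so it is contained in $C$.

Follow a general line $x=\text{const}$ from $\nabla_i$ in the direction of increasing $z$. It leaves $\bar C$ through an edge parallel to $z=0$, because an exit edge parallel to $y=0$ would be positive. These lines sweep out an interval of length $S$, so $q(\bar C)\leq-S$. This proves the first assertion.

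Finally, the minima of $x$, $y$, and $z$ on $\nabla_i$ add up to $D-2S$, and those on $\Gamma$ add up to $D-H$. Thus $\nabla_i\subset\Gamma$ gives $H\geq2S$.
\end{proof}

\begin{theorem} \label{t:three}
Every pure $O$-sequence of codimension three and type at most eleven is unimodal.
\end{theorem}
\begin{proof}
Suppose that $t\leq11$, and that $h_{d-1}>h_d$ and $h_{d'-1}<h_{d'}$ for some $d<d'\leq e$. By~\eqref{e:chi}, there is a non-integer $D$ between $d+1$ and $d'+1$ with $\chi(D)>0$ and $\chi'(D)>0$. The ideal $I$ contains a monomial of degree $d$, so $U_D$ is not empty. In the notation of Lemma~\ref{l:euler}, it follows that $k\geq m\geq1$.

Let $H$ be the sum of the sides of the triangles $\Gamma$ attached to the $m$ components. By Lemma~\ref{l:hull} and~\eqref{e:excess},
\[
H\geq2S\qquad\text{and}\qquad D>H+kS .
\]
Since $\area(U_D)\leq H^2$, we get
\[
tS^2\geq\area(T_D)\geq D^2-H^2>k(k+4)S^2 .
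\]
This forces $k=1$, and so $m=1$.

Thus $U_D$ lies in a single triangle $\Gamma=\{x\geq u,\ y\geq v,\ z\geq w\}$, where $u+v+w=D-H>S$ and $D>3S$. One of the $\nabla_i$ lies in $\Gamma$. Hence the other $t-1\leq10$ triangles cover $\Delta_D\setminus\Gamma$. After dividing all lengths by $S$, this contradicts Theorem~\ref{t:frame}.
\end{proof}

Together with Proposition~\ref{p:twelve}, this shows that the answer to Question~\ref{q:main}(i) is eleven.

\section{Type two is peaked strictly unimodal} \label{sec:two}

As in Section~5 of~\cite{CN1}, we write the first difference of the Hilbert function as an alternating sum and determine its sign. Like Boyle~\cite{Bo1,Bo2}, we take the terms from complete intersections. The next lemma compares these terms in any number of variables, without evaluating them.

\begin{notation}
For a vector $a=(a_1,\ldots,a_r)$ of non-negative integers, put $|a|=\sum a_i$. Let $h^a_k$ be the number of divisors of $x^a$ of degree $k$, so that $h^a_k=h^a_{|a|-k}$. Put $p_a(k)=h^a_k-h^a_{k+1}$.
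\end{notation}

For $k\geq|a|/2$ the numbers $p_a(k)$ are multiplicities in a tensor product of representations of $\mathfrak{sl}_2$, and~\eqref{e:CG} below is the Clebsch--Gordan rule. Part~(i) of the lemma is classical, and part~(ii) is in the spirit of~\cite{Ok}. We prove both on the way to part~(iii).

\begin{lemma} \label{l:det}
\begin{enumerate}
\item[(i)] Let $k\geq|a|/2$. Then $p_a(k)\geq0$, and $p_a(k)>0$ if and only if $\max_i a_i\leq k\leq|a|$.
\item[(ii)] If $k-1\geq|a|/2$, then $p_a(k-1)p_a(k+1)\leq p_a(k)^2$.
\item[(iii)] If $x^a$ divides $x^b$ and $k\geq|b|/2$, then
\[
\det\begin{bmatrix}p_a(k)&p_a(k+1)\\ p_b(k)&p_b(k+1)\end{bmatrix}\geq0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) and (ii) by induction on $r$. The case $r=0$, where the maximum is taken to be $0$, is trivial. Write $a=(a',c)$ and $e_0=|a'|$. Put $P(j)=p_{a'}(j)$ for $j\geq e_0/2$, and $P(j)=0$ otherwise. By induction $P$ is log-concave and its support is an interval. Hence $P(i-1)P(j+1)\leq P(i)P(j)$ for $i\leq j$.

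Put $F(l,k)=\sum_{j=l}^kP(j)$, where an empty sum is zero. For $l\leq k$, summation gives
\begin{equation} \label{e:ends}
\begin{aligned}
P(l-1)F(l+1,k+1)&\leq P(l)F(l,k),\\
P(k+1)F(l-1,k-1)&\leq P(k)F(l,k).
\end{aligned}
\end{equation}
Writing $F=F(l,k)$, we deduce that
\begin{equation} \label{e:shift}
\begin{aligned}
&F(l-1,k-1)F(l+1,k+1)\\
&\quad=P(l-1)F(l+1,k+1)+P(k+1)F(l,k-1)+F(l,k-1)F(l+1,k)\\
&\quad\leq P(l)F+\bigl(P(k)+F(l,k-1)\bigr)F(l+1,k)=F^2 .
\end{aligned}
\end{equation}
We also have
\begin{equation} \label{e:widen}
F(l+1,k-1)F(l-1,k+1)\leq F^2 .
\end{equation}
This is trivial if $l=k$. If $l<k$, then by~\eqref{e:ends} the left-hand side is at most $\bigl(F(l+1,k-1)+P(l)+P(k)\bigr)F=F^2$.

For $k\geq|a|/2$, put $l(k)=\max\{k-c,\ e_0+c-k\}$. Then $e_0/2\leq l(k)\leq k$, and the symmetry of $h^{a'}$ gives
\begin{equation} \label{e:CG}
p_a(k)=h^{a'}_{k-c}-h^{a'}_{k+1}=F(l(k),k).
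\end{equation}
This is positive exactly when $l(k)\leq e_0$ and $k\geq\max_i a'_i$, which proves~(i). If $l(k)=k-c$, then $l(k\pm1)\geq l(k)\pm1$, and (ii) follows from~\eqref{e:shift}. Otherwise $l(k\pm1)\geq l(k)\mp1$, and (ii) follows from~\eqref{e:widen}.

For (iii), suppose first that $b=(a',c+1)$, and put $j=k-c$. Since $p_b(k)=p_a(k)+p_{a'}(j-1)$, and similarly at $k+1$, we have to show that
\[
p_{a'}(j-1)\,p_a(k+1)\leq p_{a'}(j)\,p_a(k).
\]
We use $p_{a'}(i)=-p_{a'}(e_0-1-i)$ and distinguish three cases.
\begin{enumerate}
\item If $j-1\geq e_0/2$, this is the first inequality of~\eqref{e:ends} with $l=j$.
\item If $|j-e_0/2|\leq\frac12$, then $p_{a'}(j-1)\leq0\leq p_{a'}(j)$.
\item If $j+1\leq e_0/2$, put $l=e_0-j$. The claim becomes $P(l-1)F(l,k)\leq P(l)F(l-1,k+1)$. By~\eqref{e:ends}, the left-hand side is at most $P(l-1)P(l)+P(l)F(l,k)=P(l)F(l-1,k)$.
\end{enumerate}

In general, we may assume that $p_a(k+1)p_b(k)>0$. By~(i), we then have $\max_i b_i\leq k$ and $k+1\leq|a|$. So $p_g(k)$ and $p_g(k+1)$ are positive for every vector $g$ between $a$ and $b$. By the case just treated, $p_g(k+1)/p_g(k)$ does not decrease as we pass from $a$ to $b$ by raising one exponent at a time.
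\end{proof}

\begin{theorem} \label{t:two}
Every pure $O$-sequence of type two is peaked strictly unimodal.
\end{theorem}
\begin{proof}
Let the generators be $x^b$ and $x^{b'}$, of degree $e$, and let $x^a$ be their greatest common divisor. Put $p=p_b+p_{b'}$. Then
\[
\de(k):=h_k-h_{k+1}=p(k)-p_a(k).
\]
For $0\leq k<e$, we have to show that $\de(k)>0$ implies $\de(k+1)>0$, and that $\de(k)=0$ implies $\de(k+1)\geq0$.

Assume $k<e/2$. By Theorem~\ref{t:hausel}, $\de(k)\leq0$. If $\de(k)=0$, then multiplication by $\ell$ is surjective from degree $k$ to degree $k+1$. It is then surjective in all higher degrees, so $\de(k+1)\geq0$.

Assume $k\geq e/2$ and $p(k)>0$. Lemma~\ref{l:det} gives $p(k+1)>0$ and
\[
\frac{p_a(k+1)}{p(k+1)}\leq\frac{p_a(k)}{p(k)}.
\]
Both implications follow.

Assume $k\geq e/2$, $p(k)=0$, and $\de(k)\geq0$. Then $p_a(k)=\de(k)=0$. By Lemma~\ref{l:det}(i), either $k>|a|$ or $k<a_i$ for some $i$. In the first case $\de(k+1)=p(k+1)\geq0$. In the second case each generator has degree at most $e-k-1<k$ in the variables other than $x_i$. Hence all monomials of degree $k+2$ in the order ideal are divisible by $x_i$, and division by $x_i$ shows that $\de(k+1)\geq0$.
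\end{proof}

Together with Proposition~\ref{p:higher}, this shows that the answer to Question~\ref{q:main}(ii) is two. For part~(iii) we obtain the following classification.

\begin{theorem} \label{t:all}
Let $r\geq3$ and $t\geq1$, and suppose that $(r,t)$ is neither $(4,3)$ nor $(5,3)$. Then all pure $O$-sequences of codimension $r$ and type $t$ are unimodal if and only if $t\leq2$, or $r=3$ and $t\leq11$.
\end{theorem}
\begin{proof}
The conditions are sufficient by Remark~\ref{r:known} and Theorems~\ref{t:three} and~\ref{t:two}. They are necessary by Propositions~\ref{p:twelve} and~\ref{p:higher}.
\end{proof}

\begin{remark}
Thus the answer to Question~\ref{q:main}(iii) is eleven for $r=3$ and two for $r\geq6$. For $r=4$ and $r=5$ it is two or three, and we have not decided which.
\end{remark}

\end{document}
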